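\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}

\begin{document}

\title[The invariant circle of active rotator systems]{The invariant circle of active rotator systems:\\ a short proof by divided differences}
\author{Claude}
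\date{Autonomous unpublished manuscript}

\begin{abstract}
Giacomin, Pakdaman, Pellegrin and Poquet proved that the circle of synchronized states of the noisy Kuramoto equation survives a perturbation of size $\gd$ as a stable normally hyperbolic curve, at $C^1$ distance $O(\gd)$, and they computed the motion on this curve to first order. We give a short proof of these results under the same hypotheses, and we use no theorem from invariant manifold theory. The curve is the limit of the forward images of a tube. Its divided differences solve a contracting equation that still makes sense when the two points coincide, and this gives at once differentiability, continuity of the derivative and the $O(\gd)$ bound. The transposed equation gives the stable directions.
\\[2mm]
2020 \textit{Mathematics Subject Classification: 37D10, 37L25, 35Q84, 82C31}
\\[2mm]
\textit{Keywords: Active rotators, Kuramoto model, Fokker--Planck equation, Normal hyperbolicity, Phase reduction, Divided differences}
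\end{abstract}

\maketitle

\section{Introduction}

\subsection{Noisy rotators in mean field interaction}
A population of excitable units may oscillate under the joint action of noise and coupling, although each unit, left alone, would come to rest. Shinomoto and Kuramoto \cite{SK} observed this numerically for active rotators. When the population is infinite, the density of the rotators on $\bbS:=\bbR/2\pi\bbZ$ obeys
\begin{equation}\label{eq:AR}
\partial_t p\,=\,\tfrac12 p''-(p\,J*p)'+\gd\,(pV')'\,,\qquad J:=-K\sin\,,
\end{equation}
where a prime is a derivative in the angle $\theta$ and $-\gd V'$ is the periodic force acting on one rotator.

For $\gd=0$ and $K>1$ there is a circle $M$ of synchronized stationary states. Giacomin, Pakdaman, Pellegrin and Poquet \cite{GPPP} showed that, for small $\gd$ and a general class of perturbations, $M$ is deformed into a stable normally hyperbolic curve $M_\gd$, on which the motion is given to first order by an explicit scalar equation. The collective oscillations can then be read off that equation. The strategy has since been applied to disordered rotators \cite{GLP} and to other excitable systems \cite{LP1,LP2}.

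\subsection{Known proofs of persistence}
The hard part of the result is the persistence of $M$. The general theory is due to Fenichel \cite{Fen} and to Hirsch, Pugh and Shub \cite{HPS}, and in infinite dimension to Henry \cite[Ch.~9]{Henry}, Bates, Lu and Zeng \cite{BLZ} and Sell and You \cite{SY}. One usually builds a Lipschitz graph as the fixed point of a graph transform or of a Lyapunov--Perron operator. Separate arguments then show that the graph is differentiable, that its derivative is continuous and that it has an invariant stable bundle.

The proof in \cite[Sec.~5]{GPPP} follows \cite{SY}. It obtains the Lipschitz graph from a singular Gronwall inequality, a three-part comparison lemma for trajectories and three lemmas on the graph transform. The $C^1$ regularity, the normal hyperbolicity and the regularity of the orbits on $M_\gd$ are quoted from \cite{SY}.

The simplest general proof that we know, and the closest to ours, is that of Berger and Bounemoura \cite{BB}, for diffeomorphisms in finite dimension. They get existence from the Schauder and Arzel\`a--Ascoli theorems, differentiability from tangent cones and a theorem on invariant cone fields, and continuity of the tangent spaces from the compactness of the Grassmannian. A recent Lyapunov--Perron treatment in Banach spaces is \cite{DAB}; it concerns vector fields without unbounded operators. Neither applies directly to \eqref{eq:AR}.

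\subsection{Informal account of the argument}
Near $M$, the evolution over a fixed long time is a map $F$ that almost fixes the phase $x$ and contracts the transverse coordinate $y$. The forward images of a tube are nested, and their slices at fixed $x$ shrink to a point $\phi(x)$. This defines the invariant curve. Let $g$ be the map induced on the phase. The chord joining two points of the curve is sent to the chord joining their images by $A(x_1,x_2)$, the average of $DF$ along the chord. Hence
\begin{equation}\label{eq:idea}
s(x_1,x_2):=\frac{\phi(x_1)-\phi(x_2)}{x_1-x_2}\quad\text{satisfies}\quad
s\big(g(x_1),g(x_2)\big)=A(x_1,x_2)\cdot s(x_1,x_2)\,,
\end{equation}
where the dot is the action of a linear map on slopes. This action is a contraction, and $A$ is continuous also at $x_1=x_2$. So $s$ extends continuously to the diagonal, which means that $\phi$ is $C^1$. The same contraction, for the transposed operators, produces the stable bundle.

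Thus there is no graph transform to define and estimate, and no candidate derivative to identify with the true one. We need neither compactness nor invertibility of $F$, nor uniform continuity of $DF$. The equation enters the construction only through the estimate that comes with its local solvability.

Several ingredients are classical. Statements like Lemma~\ref{lem:curve} below are well known, see for instance \cite{NS}. The first step of its proof is the cone and squeezing argument of inertial manifold theory \cite{Rob,Temam}. The contraction on slopes goes back at least to \cite{Fen,HPS}, and Lemma~\ref{lem:slope} is an elementary case of the invariant section theorem of \cite{HPS}. The shortcut consists in applying it over \emph{pairs} of points. We have not seen this done, although it may have been noticed in so old a subject. Sections~\ref{sec:AR} and~\ref{sec:pert} follow the computations of \cite{GPPP}, and the appendix condenses an argument of \cite{BGP}.

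\section{Set-up and main results}

\subsection{On the unperturbed equation}
Fix $K>1$. For $a\in\{0,1\}$, let $L^2_a$ be the set of functions in $L^2(\bbS)$ with integral $a$. Let $H_1$ be the space of $u\in L^2_0$ with $\|u\|_{H_1}:=\|u'\|_2<\infty$, and let $H_{-1}$ be the space of derivatives of $L^2(\bbS)$ functions. A smooth weight $w>0$ defines a scalar product on $H_{-1}$ by
\[
(u,v)_{-1,w}:=\int_\bbS w\,\cU\cV\,,\qquad \cU'=u\,,\quad \cV'=v\,,\quad \int_\bbS w\,\cU=\int_\bbS w\,\cV=0\,.
\]
All weights give equivalent norms, and $\|\cdot\|_{-1}$ corresponds to $w=1$. Note that $Q(u):=-(u\,J*u)'$ is a bounded quadratic map from $L^2$ to $H_{-1}$.

\subsubsection{The synchronized states}
The equation $\partial_tp=\frac12p''+Q(p)$ has the circle of stationary solutions
\[
M:=\{q_\psi:\psi\in\bbS\}\,,\qquad q_\psi(\theta):=\frac{e^{2Kr\cos(\theta-\psi)}}{2\pi I_0(2Kr)}\,.
\]
Here $I_k(x):=\frac1{2\pi}\int_\bbS\cos(k\theta)e^{x\cos\theta}\dd\theta$ is the modified Bessel function, which is positive for $x>0$. The ratio $\Psi:=I_1/I_0$ is strictly concave on $[0,\infty)$, and $r$ is the unique positive solution of $r=\Psi(2Kr)$, see \cite{Pearce,BGP}. In particular $\int_\bbS q_\psi e^{i\theta}\dd\theta=re^{i\psi}$. We abbreviate $I_k:=I_k(2Kr)$ and $q:=q_0$.

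The tangent vector to $M$ is $e_\psi:=\partial_\psi q_\psi=-q_\psi'$. Set
\[
\ell_\psi(v):=-\frac{(v,q'_\psi)_{-1,1/q_\psi}}{(q',q')_{-1,1/q}}\,,\qquad P_\psi v:=v-\ell_\psi(v)\,e_\psi\,,
\]
so that $\ell_\psi(e_\psi)=1$ and $P_\psi$ projects onto $\ker\ell_\psi$. The normalized primitive of $q'_\psi$ is $q_\psi-\kappa$, with $\kappa:=1/(2\pi I_0^2)$. Therefore, for any primitive $\cV$ of $v$,
\begin{equation}\label{eq:ell}
\ell_\psi(v)\,=\,-\frac1{1-I_0^{-2}}\int_\bbS\cV\Big(1-\frac\kappa{q_\psi}\Big)\,=\,\int_\bbS v\,h(\cdot-\psi)\,,
\end{equation}
where $h\in C^\infty(\bbS)$ is a primitive of $(1-\kappa/q)/(1-I_0^{-2})$. So $\ell_\psi$ and $P_\psi$ are smooth in $\psi$ for the operator norms, both on $L^2_0$ and on $H_{-1}$.

\subsubsection{The linearized operator}
The linearization at $q_\psi$ is $-L_\psi$, where
\[
L_\psi u:=-\tfrac12u''+(u\,J*q_\psi+q_\psi\,J*u)'\,.
\]
Like \cite{GPPP}, we start from the spectral gap of Bertini, Giacomin and Pakdaman \cite{BGP}. We use it in the following form, which is proved in Appendix~\ref{app}.

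\begin{lemma}\label{lem:L}
We have $L_\psi e_\psi=0$ and $\ell_\psi L_\psi=0$. The operator $L_\psi$ maps $H_1\cap\ker\ell_\psi$ isomorphically onto its range $\cR(L_\psi)=H_{-1}\cap\ker\ell_\psi$. The semigroup $e^{-tL_\psi}$ is bounded and strongly continuous on $H_{-1}$ and on $L^2_0$, and there is $\gl_K>0$ such that for $t>0$
\begin{equation}\label{eq:sg}
\|e^{-tL_\psi}P_\psi v\|_2\le Ce^{-\gl_Kt}\|v\|_2\,,\qquad \|e^{-tL_\psi}v\|_2\le C(1+t^{-1/2})\|v\|_{-1}\,.
\end{equation}
All the bounds are uniform in $\psi$.
\end{lemma}

\subsection{The perturbed equation}
Let $N_\gs$ be the open $\gs$-neighborhood of $M$ in $L^2_1$. For $\gd\ge0$ we study
\begin{equation}\label{eq:main}
\partial_tp\,=\,\tfrac12p''+Q(p)+\gd\,G[p]
\end{equation}
under the hypothesis of \cite{GPPP}: \emph{for some $\eta>0$, the map $G:N_\eta\to H_{-1}$ is $C^1$ and $DG$ is bounded.} From now on $C$ and the constants in $O(\cdot)$ depend only on $K$ and $G$. For $p=q_\psi+w$, the right-hand side of \eqref{eq:main} equals
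\begin{equation}\label{eq:rhs}
-L_\psi w+Q(w)+\gd\,G[q_\psi+w]\,.
\end{equation}

A solution is a continuous path in $N_\eta$ that satisfies \eqref{eq:main} in the sense of distributions. We take for granted two basic facts on semilinear equations with a locally Lipschitz nonlinearity \cite[Ch.~3]{Henry}, \cite[Ch.~4]{SY}: solutions are characterized by Duhamel's formula, and they are determined by their initial value. We write $S_tp$ for the solution starting at $p$, and $\Phi(p,t):L^2_0\to L^2_0$ for the solution operator of the equation linearized along it.

A compact connected $C^1$ submanifold $\cM\subset L^2_1$, with $S_t\cM=\cM$ for $t\ge0$, is \emph{stable and normally hyperbolic} if there are constants $0\le\gl_1<\gl_2$ and $C$, and projections $P^o(u)$ of $L^2_0$ onto $T_u\cM$, such that for $u\in\cM$ and $v\in L^2_0$:
\begin{enumerate}
\item[(H1)] $\Phi(u,t)P^o(u)=P^o(S_tu)\Phi(u,t)$ for $t\ge0$;
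\item[(H2)] $\|\Phi(u,t)(1-P^o(u))v\|_2\le Ce^{-\gl_2t}\|v\|_2$ for $t\ge0$;
\item[(H3)] $S_tu$ and $\Phi(u,t)P^o(u)v$ can be continued to $t<0$, in $\cM$ and in its tangent bundle, and every such continuation satisfies $\|\Phi(u,t)P^o(u)v\|_2\le Ce^{\gl_1|t|}\|v\|_2$ for all $t\in\bbR$.
\end{enumerate}
On continuations that are not required to stay in $\cM$, see Remark~\ref{rem:back}. The next three statements contain Theorems~2.1, 2.2 and~2.3 of \cite{GPPP}.

\begin{theorem}\label{th:M}
There is $\gd_0>0$ with the following property. For each $\gd\in[0,\gd_0]$ one can find $\phi_\gd\in C^1(M,L^2_0)$ such that, for all $\psi$,
\begin{equation}\label{eq:phi}
\phi_\gd(q_\psi)\in\cR(L_\psi)\,,\qquad \|\phi_\gd(q_\psi)\|_2+\|\partial_\psi\phi_\gd(q_\psi)\|_2\le C\gd\,,
\end{equation}
and $\gamma(\psi):=q_\psi+\phi_\gd(q_\psi)$ embeds $\bbS$ onto a stable normally hyperbolic manifold $M_\gd$ for \eqref{eq:main}.

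One can take $\gl_1=O(\gd)$ and $\gl_2$ independent of $\gd$. For $p$ in a neighborhood of $M$ that does not depend on $\gd$, the solution $S_tp$ is global and its $L^2$ distance from $M_\gd$ is at most $Ce^{-\gl_2t}$.
\end{theorem}

To describe the motion on $M_\gd$, put
\begin{equation}\label{eq:f}
f(\psi):=\frac{(G[q_\psi],q'_\psi)_{-1,1/q_\psi}}{(q',q')_{-1,1/q}}=-\ell_\psi\big(G[q_\psi]\big)\,.
\end{equation}
This is a $C^1$ function. By Lemma~\ref{lem:L} there is a unique $n_\psi\in H_1$ with
\[
L_\psi n_\psi=G[q_\psi]-f(\psi)q'_\psi\,,\qquad \ell_\psi(n_\psi)=0\,.
\]

\begin{theorem}\label{th:dyn}
For $\gd\in[0,\gd_0]$ there is a function $R_\gd$ on $\bbS$ such that the phase $\psi_t$ of any solution $p_t=\gamma(\psi_t)$ in $M_\gd$ is $C^1$ and satisfies
\begin{equation}\label{eq:phase}
\dot\psi_t=-\gd f(\psi_t)+R_\gd(\psi_t)\,.
\end{equation}
Moreover
\[
\sup_\psi|R_\gd(\psi)|=O(\gd^2)\,,\qquad \sup_\psi\|\phi_\gd(q_\psi)-\gd n_\psi\|_{H_1}=O(\gd^2)\,.
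\]
\end{theorem}

\begin{theorem}\label{th:C1}
The function $R_\gd$ is $C^1$, and $\sup_\psi|\partial_\psi R_\gd(\psi)|=o(\gd)$ as $\gd\to0$. If $DG$ is Lipschitz near $M$, this supremum is $O(\gd^2)$.
\end{theorem}

The uniform continuity of $DG$, which \cite{GPPP} assumes for the last result, is not needed.

\section{Dynamics on $M_\gd$ for active rotators}\label{sec:AR}

Before the proofs, we recall how these theorems yield the main application in \cite{GPPP} (Theorem~3.1 there): active rotators can produce any generic dynamics on the circle. Take $G[p]=(pV')'$ with $V'$ bounded, and let $a_0$ be the mean of $V'$. Since $q_\psi V'$ is a primitive of $G[q_\psi]$, formulas \eqref{eq:ell} and \eqref{eq:f} give
\begin{equation}\label{eq:conv}
f\,=\,\frac{q*V'-a_0I_0^{-2}}{1-I_0^{-2}}\,=\,a_0+\frac{I_0^2}{I_0^2-1}\,q*(V'-a_0)\,.
\end{equation}

\begin{theorem}
Let $K>1$, $f_*\in C^1(\bbS)$ and $\gep>0$. There is a trigonometric polynomial $V'$ such that, for small $\gd$, the vector field in \eqref{eq:phase}, divided by $\gd$, is within $\gep+O(\gd)$ of $-f_*$ in $C^1$. If $f_*$ is a trigonometric polynomial, one can take $\gep=0$.
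\end{theorem}

\begin{proof}
The map $V'\mapsto f$ in \eqref{eq:conv} fixes the constants and multiplies the harmonics of order $k\ge1$ by $I_0I_k/(I_0^2-1)>0$. So every trigonometric polynomial $f$ comes from a trigonometric polynomial $V'$. Choose $f$ within $\gep$ of $f_*$ in $C^1$. Since $DG$ is constant, Theorems~\ref{th:dyn} and~\ref{th:C1} give $\|R_\gd\|_{C^1}=O(\gd^2)$.
\end{proof}

In particular, if all the zeros of $f_*$ are simple and $\gep$, $\gd>0$ are small, the flow on $M_\gd$ is topologically equivalent to that of $\dot\psi=-f_*(\psi)$.

\section{Perturbation estimates}\label{sec:pert}

Here we deduce Theorems~\ref{th:dyn} and~\ref{th:C1} from Theorem~\ref{th:M}, whose proof does not use this section. Write $\phi(\psi):=\phi_\gd(q_\psi)$ and define three $C^1$ functions of $\psi$:
\[
m:=(\partial_\psi\ell_\psi)(\phi)\,,\qquad B_1:=Q(\phi)\,,\qquad B_2:=\gd\big(G[\gamma(\psi)]-G[q_\psi]\big)\,.
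\]
By \eqref{eq:phi},
\begin{equation}\label{eq:B}
\|m\|_{C^1}=O(\gd)\,,\qquad \|B_1\|_{C^1(\bbS;H_{-1})}=O(\gd^2)\,,\qquad \|B_2\|_{C^0(\bbS;H_{-1})}=O(\gd^2)\,.
\end{equation}
We decrease $\gd_0$ so that $|m|\le1/2$.

\begin{proof}[Proof of Theorem~\ref{th:dyn}]
Let $p_t=\gamma(\psi_t)$, $t\in\bbR$, be a solution in $M_\gd$. The phase $\psi_t$ is continuous because $\gamma$ is an embedding. By \eqref{eq:rhs}, as distributions,
\begin{equation}\label{eq:onM}
\partial_tp_t=-L_\psi\phi+\gd G[q_\psi]+B_1+B_2\qquad\text{at }\psi=\psi_t\,.
\end{equation}
The function $(t,\psi)\mapsto\ell_\psi(p_t-q_\psi)$ is $C^1$, since by \eqref{eq:ell} it tests the solution against a smooth function. It vanishes at $\psi=\psi_t$. There its $\psi$-derivative is $m-1\ne0$, and its $t$-derivative is $-\gd f+\ell_\psi(B_1+B_2)$, because the identity $\ell_\psi L_\psi=0$ extends to $L^2_0$ by density. By the implicit function theorem $\psi_t$ is $C^1$, and \eqref{eq:phase} holds with
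\begin{equation}\label{eq:R}
R_\gd=\frac{\ell_\psi(B_1+B_2)-\gd\,mf}{1-m}\,.
\end{equation}
This is $O(\gd^2)$ by \eqref{eq:B}.

We now know that $\partial_tp_t=\dot\psi_t(-q'_\psi+\partial_\psi\phi)$. As every point of $M_\gd$ lies on a solution, \eqref{eq:onM} gives, for every $\psi$,
\[
L_\psi(\phi-\gd n_\psi)=B_1+B_2+R_\gd\,q'_\psi+(\gd f-R_\gd)\,\partial_\psi\phi\,.
\]
The right-hand side is $O(\gd^2)$ in $H_{-1}$. Since $L_\psi+\frac12\partial_\theta^2$ maps $L^2_0$ to $H_{-1}$, it follows that $\phi-\gd n_\psi\in H_1$. This function lies in $\ker\ell_\psi$, so its $H_1$ norm is $O(\gd^2)$ by Lemma~\ref{lem:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C1}]
Formula \eqref{eq:R} shows that $R_\gd$ is $C^1$. In view of \eqref{eq:B}, the only term left to bound is
\[
\partial_\psi B_2=\gd\big(DG[\gamma(\psi)]-DG[q_\psi]\big)e_\psi+\gd\,DG[\gamma(\psi)]\,\partial_\psi\phi\,.
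\]
The second summand is $O(\gd^2)$ in $H_{-1}$. The first is $o(\gd)$ uniformly in $\psi$, because $DG$ is continuous, $M$ is compact and $\|\gamma(\psi)-q_\psi\|_2\le C\gd$. It is $O(\gd^2)$ if $DG$ is Lipschitz.
\end{proof}

\begin{rem}
The expression displayed for the remainder in \cite{GPPP} is $\ell_\psi(B_1-B_2)$ in our notation. It differs from \eqref{eq:R} by a sign and by the terms in $m$. We have bounded $B_1$ and $B_2$ separately, so the estimates hold for that expression too.
\end{rem}

\section{On the persistence of the invariant circle}\label{sec:pers}

We first treat maps of a cylinder. We then check that the evolution over a fixed time is such a map, and deduce Theorem~\ref{th:M}.

\subsection{Maps of a cylinder}
Let $E$ be a Banach space with closed unit ball $B$, and give $\bbR\times E$ the maximum norm. For $0\le\gep\le1/10$, let $\cA_\gep(E)$ be the closed convex set of operators on $\bbR\times E$ of the form
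\[
A=\begin{pmatrix}a&b\\c&d\end{pmatrix}\,,\qquad |a-1|,\ \|b\|,\ \|c\|\le\gep\,,\quad \|d\|\le\tfrac14\,,
\]
with $a\in\bbR$, $b\in E^*$, $c\in E$ and $d:E\to E$. The transpose $A^*$ then belongs to $\cA_\gep(E^*)$. The operator $A$ acts on slopes $s\in B$ by
\begin{equation}\label{eq:act}
A(1,s)=(a+bs)\,(1,A\cdot s)\,,\qquad A\cdot s:=\frac{c+ds}{a+bs}\,.
\end{equation}

\begin{lemma}\label{lem:slope}
For $A\in\cA_\gep(E)$, the map $s\mapsto A\cdot s$ sends $B$ into $B$. If $X$ is a metric space and $\tau:X\to X$ and $A:X\to\cA_\gep(E)$ are continuous, then exactly one function $s:X\to B$ satisfies
\begin{equation}\label{eq:slope}
s(x)=A(x)\cdot s(\tau(x))\qquad\text{for all }x\in X\,.
\end{equation}
This function is continuous, and $\|s(x)\|\le3\gep$ for all $x$.
\end{lemma}

\begin{proof}
For $s\in B$ we have $a+bs\ge4/5$ and $\|c+ds\|\le2/5$, so $A\cdot s\in B$. The identity
\[
A\cdot s_1-A\cdot s_2=\frac{d(s_1-s_2)-\big(b(s_1-s_2)\big)\,A\cdot s_2}{a+bs_1}
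\]
then gives $\|A\cdot s_1-A\cdot s_2\|\le\frac12\|s_1-s_2\|$. So the right-hand side of \eqref{eq:slope} is a contraction of the space of all functions $X\to B$ with the uniform distance, and it preserves the closed subset of continuous functions. Since $\|A\cdot0\|\le\gep/(1-\gep)$, the fixed point is bounded by $2\gep/(1-\gep)\le3\gep$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\rho\ge0$ and $Z_\rho:=\{(x,y)\in\bbR\times E:\|y\|\le\rho\}$. Let $F$ be $C^1$ in a neighborhood of $Z_\rho$ and commute with the translation by $(2\pi,0)$. Assume that $F(Z_\rho)\subset Z_\rho$ and that $DF\in\cA_\gep(E)$ on $Z_\rho$. Then there is a $2\pi$-periodic $\phi\in C^1(\bbR,E)$, with $\|\phi\|\le\rho$ and $\|\partial_x\phi\|\le3\gep$, such that:
\begin{enumerate}
\item $\|y-\phi(x)\|\le2^{1-n}\rho$ for $n\ge0$ and $(x,y)\in F^n(Z_\rho)$;
\item $F(x,\phi(x))=(g(x),\phi(g(x)))$, where $g$ is a $C^1$ diffeomorphism of $\bbR$ with $|\partial_xg-1|\le2\gep$;
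\item there is a continuous $\beta:\bbR\to E^*$, with $\|\beta\|\le3\gep$, such that
\[
\|DF^n(x,\phi(x))(\xi,\zeta)\|\le2^{-n}\|(\xi,\zeta)\|\quad\text{whenever}\quad\xi+\beta(x)\zeta=0\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $z_1,z_2\in Z_\rho$ we have
\begin{equation}\label{eq:chord}
F(z_1)-F(z_2)=A(z_1,z_2)(z_1-z_2)\,,
\end{equation}
where $A(z_1,z_2):=\int_0^1DF(tz_1+(1-t)z_2)\dd t$. This operator belongs to $\cA_\gep(E)$ and is continuous on all of $Z_\rho\times Z_\rho$.

Call $(\xi,\zeta)\in\bbR\times E$ \emph{flat} if $\|\zeta\|\le|\xi|$, and \emph{steep} if $|\xi|\le\|\zeta\|$. An operator in $\cA_\gep(E)$ sends flat vectors to flat vectors, by \eqref{eq:act} and Lemma~\ref{lem:slope}. It also contracts the second component of steep vectors:
\begin{equation}\label{eq:steep}
\|c\xi+d\zeta\|\le\tfrac12\|\zeta\|\qquad\text{if }|\xi|\le\|\zeta\|\,.
\end{equation}

\smallskip
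\emph{Step 1: the curve.} If the difference of two orbits is not flat at time $n$, then it was steep at all earlier times, so \eqref{eq:steep} applies $n$ times. Hence any two points $(x_1,y_1)$ and $(x_2,y_2)$ of $F^n(Z_\rho)$ satisfy
\begin{equation}\label{eq:squeeze}
\|y_1-y_2\|\le\max\big(|x_1-x_2|,\,2^{1-n}\rho\big)\,.
\end{equation}
The slices $Y_n(x):=\{y:(x,y)\in F^n(Z_\rho)\}$ decrease with $n$ and have diameter at most $2^{1-n}\rho$. They are not empty, because the first component of $F^n(\cdot,0)$ is continuous and commutes with the translation by $2\pi$, and so is onto. Their closures therefore have exactly one common point $\phi(x)$. The function $\phi$ is periodic, is bounded by $\rho$ and satisfies (1). By \eqref{eq:squeeze} it is $1$-Lipschitz.

Take $y_n\in Y_n(x)$, apply (1) to $F(x,y_n)\in F^{n+1}(Z_\rho)$ and let $n\to\infty$. This shows that $F(x,\phi(x))$ lies on the graph of $\phi$. We call its first component $g(x)$.

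\smallskip
\emph{Step 2: smoothness.} Write $A(x_1,x_2)$ for the operator in \eqref{eq:chord} with $z_i=(x_i,\phi(x_i))$. For $x_1\ne x_2$, let $s=s(x_1,x_2)\in B$ be the divided difference of $\phi$, as in \eqref{eq:idea}. Then $z_1-z_2=(x_1-x_2)(1,s)$, so \eqref{eq:act} and \eqref{eq:chord} give
\[
\frac{g(x_1)-g(x_2)}{x_1-x_2}=a+bs\in[1-2\gep,1+2\gep]\,,\qquad
s\big(g(x_1),g(x_2)\big)=A(x_1,x_2)\cdot s\,.
\]
By the first relation, $g$ is a homeomorphism of $\bbR$. Let $\tau:=g^{-1}\times g^{-1}$. The second relation says that
\[
s=(A\circ\tau)\cdot(s\circ\tau)\qquad\text{on }X_0:=\{(x_1,x_2):x_1\ne x_2\}\,.
\]
By Lemma~\ref{lem:slope} with $X=\bbR^2$, this equation has a continuous solution $\bar s$ on the whole plane, bounded by $3\gep$. By uniqueness in the same lemma with $X=X_0$, we have $s=\bar s$ on $X_0$. So $\partial_x\phi(x)$ exists and equals $\bar s(x,x)$, which is continuous and bounded by $3\gep$. Then $g$ is $C^1$ too, and (2) follows.

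\smallskip
\emph{Step 3: the stable directions.} Apply Lemma~\ref{lem:slope} in $E^*$, with $X=\bbR$, $\tau=g$ and the operators $DF(x,\phi(x))^*$. Call the solution $\beta$. By \eqref{eq:act}, the functional $(1,\beta(g(x)))\circ DF(x,\phi(x))$ is a multiple of $(1,\beta(x))$. So $DF(x,\phi(x))$ maps the kernel of $(1,\beta(x))$ into the kernel of $(1,\beta(g(x)))$. These kernels consist of steep vectors, and the norm of a steep vector is that of its second component. Hence \eqref{eq:steep} gives (3).
\end{proof}

\subsection{Coordinates and evolution near $M$}
The two facts that we need about \eqref{eq:main} come from the implicit function theorem. The first provides the phase used in \cite{GPPP,SY}.

\begin{lemma}\label{lem:phase}
For some $\gs>0$ there is a smooth map $\Theta:N_\gs\to\bbS$, with bounded first and second derivatives, such that
\[
\ell_{\Theta(p)}\big(p-q_{\Theta(p)}\big)=0\,,\qquad \Theta(q_\psi)=\psi\,,\qquad D\Theta(q_\psi)=\ell_\psi\,.
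\]
\end{lemma}

\begin{proof}
The function $H(\psi,p):=\ell_\psi(p-q_\psi)$ is smooth, and its derivatives are bounded on bounded sets. At $(\psi_0,q_{\psi_0})$ we have $H=0$ and $\partial_\psi H=-1$. So there is $\ga\in(0,1)$, independent of $\psi_0$, such that $\partial_\psi H\le-1/2$ when $|\psi-\psi_0|\le\ga$ and $\|p-q_{\psi_0}\|_2\le\ga$.

If $\gs$ is small and $\|p-q_{\psi_0}\|_2<\gs$, then $H(\cdot,p)$ has exactly one zero $\Theta(p)$ in this arc, at distance $O(\gs)$ from $\psi_0$. Two admissible choices of $\psi_0$ differ by $O(\gs)$, since $\int q_\psi e^{i\theta}=re^{i\psi}$, so they give the same zero. By the implicit function theorem $\Theta$ is smooth and $D\Theta(p)=-\ell_{\Theta(p)}/\partial_\psi H(\Theta(p),p)$. The remaining claims follow from this formula.
\end{proof}

Using \eqref{eq:sg}, we fix $T>0$, depending only on $K$, such that
\begin{equation}\label{eq:T}
\|e^{-TL_\psi}P_\psi\|_{L^2_0\to L^2_0}\le\tfrac18\qquad\text{for all }\psi\,.
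\end{equation}

\begin{lemma}\label{lem:flow}
There is $\ga_0>0$ such that, if $\ga:=\|p-q_\psi\|_2+\gd<\ga_0$ and $t\in[0,T]$, then $S_tp$ is defined, is $C^1$ in $p$ with differential $\Phi(p,t)$, and
\[
\|S_tp-q_\psi\|_2+\|\Phi(p,t)-e^{-tL_\psi}\|_{L^2_0\to L^2_0}\le C\ga\,.
\]
\end{lemma}

\begin{proof}
We work in $W:=C([0,T];L^2_0)$. By \eqref{eq:rhs}, Duhamel's formula for $w_t=S_tp-q_\psi$ reads $w=\cE(p-q_\psi)+\cN(w)$, where
\[
(\cE v)_t:=e^{-tL_\psi}v\,,\qquad \cN(w)_t:=\int_0^te^{-(t-s)L_\psi}\big(Q(w_s)+\gd G[q_\psi+w_s]\big)\dd s\,.
\]
By \eqref{eq:sg}, convolution with the semigroup is bounded from $C([0,T];H_{-1})$ to $W$. Composition with a $C^1$ map is $C^1$ on spaces of continuous paths, because each path has compact range. So $\cN$ is $C^1$ on $\{\|w\|_W<\eta\}$, and for some constant $C_0$
\[
\|\cE(p-q_\psi)+\cN(0)\|_W\le C_0\ga\,,\qquad \|D\cN(w)\|\le C_0(\|w\|_W+\gd)\,.
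\]
Fix $\eta_0\in(0,\eta)$ with $4C_0\eta_0\le1$, and $\ga_0\le\eta_0$ with $2C_0\ga_0\le\eta_0$. Then $w\mapsto\cE(p-q_\psi)+\cN(w)$ is a $\frac12$-contraction of the closed ball of radius $\eta_0$, and its fixed point satisfies $\|w\|_W\le2C_0\ga<\eta_0$. By the implicit function theorem the fixed point is $C^1$ in $p$, with differential $(1-D\cN(w))^{-1}\cE=\cE+O(\ga)$. This differential solves the Duhamel form of the linearized equation, so it is $\Phi(p,\cdot)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:M}}
We take $E=L^2_0$. The value of $\gd_0$ is decreased finitely many times below.

\smallskip
\emph{Step 1: the cylinder map.} Define
\[
\chi(p):=\big(\Theta(p),\,p-q_{\Theta(p)}\big)\,,\qquad \iota(x,y):=q_x+P_xy\,,\qquad F:=\chi\circ S_T\circ\iota\,.
\]
Here $y$ is not required to lie in $\ker\ell_x$. So $F$ is not injective, which is harmless, and we do not have to trivialize the normal bundle. By Lemma~\ref{lem:phase}, $\iota\circ\chi$ is the identity on $N_\gs$, and hence $\iota\circ F=S_T\circ\iota$.

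By Lemmas~\ref{lem:phase} and~\ref{lem:flow}, $F$ is defined and $C^1$ when $\|y\|_2+\gd$ is small, and it moves $x$ by $O(\|y\|_2+\gd)$. We use the same letter for its lift to $x\in\bbR$ with this property, which commutes with the translation by $2\pi$. By the same lemmas, the differentials of the three factors $\iota$, $S_T$ and $\chi$ are, up to errors $O(\|y\|_2+\gd)$,
\[
(\xi,\zeta)\mapsto\xi e_x+P_x\zeta\,,\qquad e^{-TL_x}\,,\qquad v\mapsto(\ell_x(v),P_xv)\,.
\]
Since $e^{-TL_x}e_x=e_x$ and $\ell_xe^{-TL_x}=\ell_x$, there is a constant $C_1$ such that
\[
\left\|DF(x,y)-\begin{pmatrix}1&0\\0&e^{-TL_x}P_x\end{pmatrix}\right\|\le C_1(\|y\|_2+\gd)\,,\qquad
\|F(x,0)-(x,0)\|\le C_1\gd\,.
\]
Fix a small $\rho_0>0$, and then $\gd_0$, with $C_1(\rho_0+\gd_0)\le1/10$ and $2C_1\gd_0\le\rho_0$. Let $\rho\in[2C_1\gd,\rho_0]$. By \eqref{eq:T}, we have $DF\in\cA_\gep(E)$ on $Z_\rho$, with $\gep=C_1(\rho+\gd)$. The second component of $F$ is then bounded on $Z_\rho$ by $C_1\gd+\rho/4\le\rho$. So Lemma~\ref{lem:curve} applies on $Z_\rho$.

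\smallskip
\emph{Step 2: the curve and its bounds.} Use Lemma~\ref{lem:curve} with $\rho=2C_1\gd$, so that $\gep=O(\gd)$. It gives $\phi$, $g$ and $\beta$, with $\|\phi\|_{C^1}=O(\gd)$. By part (2), every point of the graph of $\phi$ is in the image of $F$, and so has the form $\chi(p)$. Consequently
\begin{equation}\label{eq:graph}
\ell_x(\phi(x))=0\,,\qquad \gamma(x):=\iota(x,\phi(x))=q_x+\phi(x)\,,\qquad \chi(\gamma(x))=(x,\phi(x))\,.
\end{equation}
Thus $\phi_\gd(q_\psi):=\phi(\psi)$ satisfies \eqref{eq:phi}. The map $\gamma$ is a $C^1$ embedding of $\bbS$, since $\Theta$ is a left inverse. From $S_T\circ\gamma=\gamma\circ g$ we see that $S_T$ is a bijection of $M_\gd:=\gamma(\bbS)$.

\smallskip
\emph{Step 3: attraction and invariance.} Use Lemma~\ref{lem:curve} also with $\rho=\rho_0$. The graph of $\phi$ lies in $F^n(Z_{\rho_0})$ for every $n$, so by part (1) we obtain the same function $\phi$. Choose $\gs_0\in(0,\gs]$, independent of $\gd$, with $\chi(N_{\gs_0})\subset Z_{\rho_0}$. For $p\in N_{\gs_0}$ the solution is global, and part (1) gives
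\begin{equation}\label{eq:iter}
S_{nT}p=\iota\circ F^n\circ\chi(p)\,,\qquad \operatorname{dist}(S_{nT}p,M_\gd)\le C2^{-n}\,.
\end{equation}

Let $t\in[0,T]$. By Lemma~\ref{lem:flow}, $S_tM_\gd\subset N_{\gs_0}$ if $\gd_0$ is small. So $S_tM_\gd=S_{nT}S_tM_\gd$ lies within $C2^{-n}$ of $M_\gd$ for every $n$, that is, $S_tM_\gd\subset M_\gd$. Since $S_T=S_tS_{T-t}=S_{T-t}S_t$ is a bijection of $M_\gd$, so is $S_t$, and this extends to all $t\ge0$.

Set $\gl_2:=(\log2)/T$. By Lemma~\ref{lem:flow}, the maps $S_t$ with $t\le T$ are uniformly Lipschitz on small balls centered on $M$. So \eqref{eq:iter} gives $\operatorname{dist}(S_tp,M_\gd)\le Ce^{-\gl_2t}$ for all $t\ge0$.

\smallskip
\emph{Step 4: normal hyperbolicity.} Let $u=\gamma(x)$, and define the functional $\pi_u:=(1,\beta(x))\circ D\chi(u)$ on $L^2_0$. By \eqref{eq:graph}, $\pi_u(\partial_x\gamma)=1+\beta\,\partial_x\phi\ge1/2$. Hence
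\[
P^o(u)v:=\frac{\pi_u(v)}{\pi_u(\partial_x\gamma)}\,\partial_x\gamma
\]
is a projection onto $T_uM_\gd$, uniformly bounded and continuous in $x$. We claim that, for some $\gl_1=O(\gd)$ and all $t\ge0$,
\begin{align}
C^{-1}e^{-\gl_1t}\|v\|_2\le\|\Phi(u,t)v\|_2&\le Ce^{\gl_1t}\|v\|_2&&\text{if }v\in T_uM_\gd\,,\label{eq:tan}\\
\|\Phi(u,t)v\|_2&\le Ce^{-\gl_2t}\|v\|_2&&\text{if }v\in\ker\pi_u\,.\label{eq:nor}
\end{align}
For $t=nT$, \eqref{eq:tan} follows by differentiating $S_{nT}\circ\gamma=\gamma\circ g^n$, since $\partial_xg=1+O(\gd)$ and $\|\partial_x\gamma\|_2=\|q'\|_2+O(\gd)$. Likewise \eqref{eq:nor} follows by differentiating the identity in \eqref{eq:iter} and using Lemma~\ref{lem:curve}(3). For other $t$, compare with the two nearest multiples of $T$: by Lemma~\ref{lem:flow}, $\Phi(\cdot,s)$ is uniformly bounded on $M_\gd$ for $s\le T$.

Take $\gd_0$ so small that $\gl_1<\gl_2$. By \eqref{eq:tan} and \eqref{eq:nor}, $\ker\pi_u$ is exactly the set of $v$ for which $e^{\gl_2t}\Phi(u,t)v$ stays bounded as $t\to\infty$. This description shows that $P^o(u)$ does not depend on the lift $x$, and that $\Phi(u,t)$ maps $\ker\pi_u$ into $\ker\pi_{S_tu}$. Since $M_\gd$ is invariant, $\Phi(u,t)$ also maps $T_uM_\gd$ into $T_{S_tu}M_\gd$. This proves (H1), and \eqref{eq:nor} gives (H2).

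Finally, $S_t$ is a bijection of $M_\gd$ and, by \eqref{eq:tan}, $\Phi(u,t)$ is a bijection between tangent lines. So the continuations in (H3) exist and are unique. The upper bound in \eqref{eq:tan} gives the estimate in (H3) for $t\ge0$. The lower bound, applied at the earlier point of the orbit, gives it for $t\le0$. \qed

\begin{rem}\label{rem:back}
Property (H3) remains true if the continuations are not required to lie in $M_\gd$ and its tangent bundle, because there are no others. This follows from backward uniqueness \cite{BT}, \cite[Ch.~III, Sec.~6]{Temam}: if $w\in C([t_0,t_1];L^2_0)$ satisfies $\|\partial_tw-\frac12w''\|_{-1}\le C\|w\|_2$ and $w_{t_1}=0$, then $w=0$. The inequality holds for solutions of the linearized equation, and for the difference of two solutions of \eqref{eq:main} near any time at which they meet on $M_\gd$.
\end{rem}

\appendix

\section{On the linearized operator}\label{app}

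We prove Lemma~\ref{lem:L} by the Dirichlet form method of \cite{BGP}. Rotations are isometries of $H_1$, $L^2_0$ and $H_{-1}$, so it suffices to treat $L:=L_0$. Since $J*q=q'/(2q)$, we have
\[
Lu=-\Big(q\,\Big(\frac u{2q}-K\cos*\,u\Big)'\Big)'\,.
\]
For $u\in H_1$ and $v\in L^2_0$, an integration by parts then gives
\[
(Lu,v)_{-1,1/q}=\cD(u,v):=\int_\bbS\Big(\frac u{2q}-K\cos*\,u\Big)v\,.
\]
The form $\cD$ is symmetric and bounded on $L^2_0$. Write $u=qk$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(q\dd\theta)$. As $\langle k,1\rangle=0$,
\begin{equation}\label{eq:form}
\cD(u,u)=\tfrac12\langle k,k\rangle-K\langle k,\sin\rangle^2-K\langle k,\cos-r\rangle^2\,.
\end{equation}
The functions $\sin$ and $\cos-r$ are orthogonal by parity. From $q'=-2Kr\,q\sin$ and an integration by parts, $\langle\sin,\sin\rangle=1/(2K)$. By the strict concavity of $\Psi$,
\[
\langle\cos-r,\cos-r\rangle=\frac{\mathrm d\Psi}{\mathrm dx}(2Kr)<\frac{\Psi(2Kr)}{2Kr}=\frac1{2K}\,.
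\]
Bessel's inequality now shows that $\cD(u,u)\ge0$, with equality exactly when $k$ is a multiple of $\sin$, that is, when $u$ is a multiple of $q'$.

The last two terms in \eqref{eq:form} are $O(\|u\|_{-1}^2)$. So $\cD(u,u)+\|u\|^2_{-1,1/q}$ is comparable to $\|u\|_2^2$, and $\cD$ is a closed nonnegative form in $(H_{-1},(\cdot,\cdot)_{-1,1/q})$ with domain $L^2_0$. The functional $\cD(u,\cdot)$ is continuous on $H_{-1}$ exactly when $u\in H_1$. Hence the self-adjoint operator associated with $\cD$ is $L$, with domain $H_1$, and $\|(1+L)^{1/2}u\|_{-1,1/q}$ is comparable to $\|u\|_2$.

Since $L^2_0$ embeds compactly in $H_{-1}$, the spectrum of $L$ is discrete. Its kernel is spanned by $q'$, and $P_0$ is the orthogonal projection onto the complement of the kernel. Let $\gl_K$ be the smallest positive eigenvalue. The spectral theorem gives $\cR(L)=H_{-1}\cap\ker\ell_0$ and all the statements on the semigroup; for the second bound in \eqref{eq:sg}, use $\sup_{\gl\ge0}(1+\gl)^{1/2}e^{-t\gl}\le1+t^{-1/2}$. Finally, $L$ is a bounded bijection from $H_1\cap\ker\ell_0$ to $H_{-1}\cap\ker\ell_0$, and so an isomorphism. \qed

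\end{document}
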